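\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}

\newcommand\e\varepsilon
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\HH{\mathcal H}
\newcommand\M{\mathcal M}
\newcommand\DD{\mathfrak D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitely many large conformal metrics with the same curvatures]{Infinitely many large conformal metrics with the same analytic Gaussian and geodesic curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conformal metrics on a compact surface with boundary that have given Gaussian curvature $K<0$ and geodesic curvature $h$. On every such surface, and in every conformal class, we find one fixed real-analytic pair $(K,h)$ realized by a sequence of metrics which blows up at a single boundary point, with area, length and Morse index tending to infinity. One can take $K\equiv-1$ and, on the disk, $h$ a cubic polynomial. In the opposite direction, if $K\equiv-1$, $h$ is a Morse function and the Euler characteristic is negative, the set of all solutions is compact.
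\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a compact connected Riemannian surface with nonempty boundary. The boundary version of the problem of Kazdan and Warner \cite{kw} asks for a metric $e^ug$ with given Gaussian curvature $K$ and given geodesic curvature $h$. The conformal factor has to satisfy
\begin{equation}\label{p}
\begin{cases}-\Delta_gu+2K_g=2Ke^u&\hbox{in }\Sigma,\\
\partial_\nu u+2h_g=2he^{u/2}&\hbox{on }\partial\Sigma,\end{cases}
\end{equation}
where $K_g,h_g$ are the curvatures of $g$. Early results are due to Cherrier \cite{che} and Brendle \cite{bre}. On the disk $\D^2$, where \eqref{p} is the counterpart of the Nirenberg problem, existence theorems for nonnegative curvatures were obtained by Cruz-Bl\'azquez and Ruiz \cite{cr}, Ruiz \cite{r} and Struwe \cite{s}.

Much of this theory depends on knowing how solutions can lose compactness. Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite{jlmr} described the blowing-up sequences on the disk that have bounded area and length. These concentrate at one boundary point, where $h^2+K>0$ and $H+\sqrt{H^2+K}$ is critical, $H$ being the harmonic extension of $h$. Battaglia, Medina and Pistoia \cite{bmp} then constructed such sequences, for curvatures $(K_\e,h_\e)$ that vary and converge to $(K,h)$. The blow-up studied by Caju, Cruz and Silva Santos \cite{ccs} in negative Euler characteristic is also produced by varying the curvatures.

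If $K<0$, the Gauss--Bonnet formula bounds neither the area nor the length. This case was analyzed by L\'opez-Soriano, Malchiodi and Ruiz \cite{lmr} in terms of the function $\DD:=h/\sqrt{|K|}$ and of the Morse index $\mathrm{ind}(u)$, that is, the index of the quadratic form
\begin{equation}\label{form}
\mathcal Q(\psi):=\int_\Sigma\big(|\nabla\psi|^2+2|K|e^u\psi^2\big)-\int_{\partial\Sigma}he^{u/2}\psi^2 .
\end{equation}
They showed that a sequence of bounded index can blow up only at finitely many points where $\DD>1$, and at multiple zeros of $\DD-1$. The min-max existence theorems of \cite{lmr}, and those of L\'opez-Soriano, Reyes-S\'anchez and Ruiz \cite{lrr1,lrr2}, assume that there are no multiple zeros.

What happens at such a zero has remained unknown. To our knowledge, the only examples with diverging area in the literature are the explicit metrics on the annulus found by Jim\'enez \cite{j} (see \cite[Section 2.2]{lmr}). They have constant curvatures and blow up along a whole boundary component, and those with diverging index have unbounded $h$. Likewise, the only fixed data known to us that allow blow-up are constants, on the disk and on the annulus. This leads to the following question: {\it can a single equation \eqref{p}, with nonconstant analytic data, have solutions of arbitrarily large area and Morse index?} It is the analogue for \eqref{p} of the compactness question for the Yamabe equation, where the counterexamples of Brendle \cite{bre2} live in high dimension and are not analytic.

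We show that the answer is yes on every surface. Analyticity is understood in isothermal charts that straighten the boundary; this is the usual notion when $g$ and $\partial\Sigma$ are analytic. We write $A\asymp B$ if $A/B$ stays between two positive constants.

\begin{theorem}\label{main}
Let $(\Sigma,g)$ be any compact connected surface with boundary, let $\xi_0\in\partial\Sigma$ and let $m\in\{2,4\}$. There exist real-analytic functions $K<0$ and $h$, with $K\equiv-1$ if $m=4$, such that the following holds. The function $\DD-1$ has a zero of order $m$ at $\xi_0$ and just two other zeros, both simple. Problem \eqref{p} has a sequence of smooth solutions $u_n$ which satisfy, with $\delta_n\asymp e^{-\pi n/\sqrt2}$:
\begin{enumerate}
\item $u_n$ is bounded from below on $\Sigma$ and bounded on compact subsets of $\Sigma\setminus\{\xi_0\}$, and
$$e^{-u_n/2}\asymp\big(\delta_n+\mathrm{dist}(\cdot,\xi_0)\big)^{1+m/2}\quad\hbox{on }\partial\Sigma;$$
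\item $\int_\Sigma e^{u_n}\asymp\int_{\partial\Sigma}e^{u_n/2}\asymp\delta_n^{-m/2}$;
\item $\mathrm{ind}(u_n)\ge n/C-C$ for some constant $C>0$.
\end{enumerate}
\end{theorem}

On the disk the data can be made very simple.

\begin{theorem}\label{cubic}
For every small $\e>0$ there is a number $t_\e$, with $t_\e\to0$ as $\e\to0$, such that the conclusions of Theorem \ref{main} hold on $\D^2$, with $m=4$ and $\xi_0=1$, for
$$K\equiv-1,\qquad h(e^{ix})=1+\e^2(1-\cos x)^2\big(1+5\cos x+t_\e(1-\cos x)\big).$$
The harmonic extension of this $h$ has no critical point in $\overline{\D^2}$.
\end{theorem}

Here $\e$ stays fixed along the sequence $u_n$. Thus, once the bound on area and length is dropped, both conditions of \cite{jlmr} on the blow-up point fail, even for a fixed polynomial.

The case $m=2$ of Theorem \ref{main} says that compactness can be lost at the mildest possible multiple zero of $\DD-1$. This requires a nonconstant Gaussian curvature, as our last result shows. It assumes no bound on area, length or index, and it allows double zeros.

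\begin{theorem}\label{comp}
Let $K\equiv-1$ and $h\in C^\infty(\partial\Sigma)$, and assume that the critical points of $h$ in $\{h\ge1\}$ are nondegenerate. Then every family of solutions of \eqref{p} which is bounded from below is precompact in $C^\infty(\Sigma)$. If $\chi(\Sigma)<0$, the set of all solutions is compact.
\end{theorem}

So $m=4$ is the lowest even order for which Theorem \ref{main} can hold with $K\equiv-1$. We do not know what happens at zeros of order three.

We now describe the construction. Our solutions are not close to a standard bubble, so the reduction of \cite{bmp} does not apply. We use the Schwarzian derivative to replace \eqref{p} by an exact equation on one boundary circle. For $K\equiv-1$, $h=1+2\e^2f$ and boundary length element $dx/(\e\sigma^2)$, it is a nonlocal perturbation of
\begin{equation}\label{erm}
\sigma''+V_0\sigma=f\sigma^{-3},
\end{equation}
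with $V_0$ constant. The formal limit is familiar from Jackiw--Teitelboim gravity \cite{msy,iktv}, and on the disk \eqref{erm} is the planar centro-affine Minkowski problem \cite{acw}. What we need, and prove on every surface, is that solutions of the exact boundary equation come from metrics.

If $f\approx\frac34x^4$, equation \eqref{erm} has a singular solution $\sigma\approx|x|^{3/2}$. Regular solutions with small $\sigma(0)$ oscillate around it, as in the supercritical problems of Joseph and Lundgren \cite{jl}. We let $f$ depend on a parameter $t\in\R^2$, prescribe the Cauchy data of $\sigma$ at $0$ on a scale $\delta$, and solve for $t$. As $\delta\to0$, $t$ converges to the value $t^*$ belonging to a singular solution. The nonlocal terms contribute to $t-t^*$ at the same order in $\delta$ as the oscillation, but with an extra factor $\e$. A degree argument then shows that $t=t^*$ infinitely often.

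Section \ref{s2} contains the boundary equation and the ansatz, and Section \ref{s3} the linear theory. In Section \ref{s4} we solve the problem with $t$ free, and in Section \ref{s5} we expand $t$. Theorems \ref{main} and \ref{cubic} are proved in Section \ref{s6}, and Theorem \ref{comp} in Section \ref{s7}. Three auxiliary facts are left to the Appendix.

\section{The boundary equation and the ansatz}\label{s2}

Let $\Gamma$ be the component of $\partial\Sigma$ containing $\xi_0$. Let $g_\infty$ be the complete conformal metric of curvature $-1$ on $\Sigma\setminus\Gamma$ for which $\partial\Sigma\setminus\Gamma$ is geodesic. It is the restriction of the Poincar\'e metric of the double across $\partial\Sigma\setminus\Gamma$, and its end is a funnel unless $\Sigma$ is a disk. Hence a collar of $\Gamma=\{y=0\}$ has a conformal coordinate
$$z=x+iy,\qquad x\in\T:=\R/2\pi\mathbb Z,\quad0\le y\le2y_1,$$
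in which $\xi_0=0$ and $g_\infty=w_\infty^{-2}|dz|^2$. Here $w_\infty=\sinh y$ for the disk, and $w_\infty=\ell^{-1}\sin\ell y$ for some $\ell>0$ otherwise. We set $V_0:=w_\infty''/(4w_\infty)\le\frac14$, and take $y_1$ so small that $w_\infty(y_1)\ge0.99\,y_1$. We identify $\T$ with $[-\pi,\pi]$.

The metric $w^{-2}|dz|^2$ has Gaussian curvature $w\Delta w-|\nabla w|^2$, and $\Gamma$ has geodesic curvature $k=w_y$. Suppose that
\begin{equation}\label{w}
w\Delta w=|\nabla w|^2-1 .
\end{equation}
Differentiating in $z$ shows that $Q:=-2w_{zz}/w$ is holomorphic; it is the Schwarzian derivative of the developing map. Writing $w=\lambda=\rho^2$ on $\Gamma$ and using \eqref{w}, we find
\begin{equation}\label{Q}
Q=\frac{w_{yy}-w_{xx}}{2w}+i\frac{w_{xy}}w=\frac{k^2-1}{2\rho^4}-\frac{2\rho''}\rho+i\frac{k'}{\rho^2}\qquad\hbox{on }\Gamma.
\end{equation}

For smooth $\lambda>0$, let $g_\lambda$ be the conformal metric of curvature $-1$ on $\Sigma$ with $w=\lambda$ on $\Gamma$ and with $\partial\Sigma\setminus\Gamma$ geodesic. It is obtained by minimizing a strictly convex functional, depends smoothly on $\lambda$, and decreases as $\lambda$ increases. For $\lambda\le1$ we have $g_1\le g_\lambda\le g_\infty$. Hence $g_\lambda$ is bounded in every $C^j$ on compact subsets of $\Sigma\setminus\Gamma$, uniformly in $\lambda$.

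Expand the function $Q$ of $g_\lambda$ as $\sum_{j\in\mathbb Z}q_je^{ijz}$, and put
$$S[\lambda]:=\re q_0+2\re\sum_{j<0}q_je^{ijx}.$$
Let $\HH$ be the conjugation operator, $\HH e^{ijx}=i\,\mathrm{sgn}(j)e^{ijx}$. On $\Gamma$ the function $Q-S[\lambda]$ has no negative frequencies and has imaginary mean. Therefore
\begin{equation}\label{reQ}
\re Q=S[\lambda]+\HH(\im Q)\qquad\hbox{on }\Gamma.
\end{equation}
On the disk, the chain rule for the Schwarzian gives $Q=\frac12+O(e^{-2y})$ on the whole half-cylinder $y>0$, so $S\equiv\frac12$. In general we control $S$ on the convex set
$$\mathcal A:=\{\lambda\in H^2(\T):\ \lambda\ge0,\ \|\lambda\|_{H^2}\le\varrho_0\}.$$

\begin{lemma}\label{S}
If $\varrho_0$ is small, then for smooth positive $\lambda,\tilde\lambda\in\mathcal A$ we have
\begin{equation}\label{low}
w\ge\lambda+\tfrac9{10}y\quad\hbox{for }0\le y\le y_1,\qquad\hbox{and hence}\quad w_y\ge\tfrac9{10}\ \hbox{ on }\Gamma,
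\end{equation}
and $\|S[\lambda]-S[\tilde\lambda]\|_{C^j}\le C_j\|\lambda-\tilde\lambda\|_\infty$ for every $j$. Consequently $S$ extends to $\mathcal A$ with the same bound, and $S[0]=2V_0$.
\end{lemma}

\begin{proof}
Let $\Lambda>0$ be the bounded harmonic extension of $\lambda$ to $y>0$. For small $\varrho_0$ we have $\lambda\le1$, $\Lambda\le0.04\,y_1$ and $|\nabla\Lambda|\le0.05$. Then $w_-:=\Lambda+0.95\,y$ defines a metric of curvature $-|\nabla w_-|^2\ge-1$, and $w_-\le w$ on $y=0$ and on $y=y_1$. By comparison $w\ge w_-$, which gives \eqref{low}.

Along the segment $\lambda_\theta=\lambda+\theta(\tilde\lambda-\lambda)$, write $\partial_\theta g_{\lambda_\theta}=-2\phi\,g_{\lambda_\theta}$. Then $(-\Delta_{g_{\lambda_\theta}}+2)\phi=0$, with $\phi=(\tilde\lambda-\lambda)/\lambda_\theta$ on $\Gamma$ and $\partial_\nu\phi=0$ on the rest of the boundary. By translation invariance, $w_y/w$ solves the same equation in the collar. Fix a cutoff $0\le\chi_1(y)\le1$ which equals $1$ near $0$ and vanishes for $y\ge y_1/2$. For a large uniform constant $C_0$, the function $\Psi=\chi_1w_y/w+C_0$ is a supersolution, and $\Psi\ge9/(10\lambda_\theta)$ on $\Gamma$. Thus $|\phi|\le\frac{10}9\|\lambda-\tilde\lambda\|_\infty\Psi$. Interior estimates give $|\partial_\theta Q|\le C\|\lambda-\tilde\lambda\|_\infty$ on $y=y_1$. Hence $|\partial_\theta q_j|\le Ce^{-|j|y_1}\|\lambda-\tilde\lambda\|_\infty$ for $j\le0$, which is the Lipschitz bound. Smooth positive functions are uniformly dense in $\mathcal A$, so $S$ extends.

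Finally, let $\lambda\downarrow0$ through constants. The function $w_+=y+\lambda+C(y+\lambda)^2$ defines a metric of curvature at most $-1$, so $w\le w_+$ for $y\le y_1$ if $C$ is a large fixed constant. The increasing limit of $g_\lambda$ is therefore complete, and equals $g_\infty$. For this metric $Q\equiv2V_0$.
\end{proof}

By \eqref{Q} and \eqref{reQ}, the geodesic curvature of $g_\lambda$ satisfies equation \eqref{bdy} below. The converse is the basis of the construction.

\begin{proposition}\label{red}
Let $\rho,k$ be smooth positive functions on $\T$, with $\lambda=\rho^2\in\mathcal A$ and
\begin{equation}\label{bdy}
\boxed{4\rho''+2\Big(S[\rho^2]+\HH\big(k'\rho^{-2}\big)\Big)\rho=(k^2-1)\rho^{-3}.}
\end{equation}
Then $k$ is the geodesic curvature of $\Gamma$ in the metric $g_\lambda$.
\end{proposition}

\begin{proof}
Let $k_\lambda>0$ be that curvature, and let $d=k_\lambda-k$. Subtracting the equations for $k_\lambda$ and $k$ gives
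$$P:=\frac{k_\lambda+k}{2\lambda^2}\,d+i\,\frac{d'}\lambda=\HH(d'/\lambda)+i\,d'/\lambda .$$
So $P$ extends holomorphically to the unit disk in the variable $e^{iz}$, with an imaginary value at the center.

Suppose $P$ is not constant. Then the image of the open disk contains an open segment of the imaginary axis. The curve $P(\T)$ meets $i\R\setminus\{0\}$ only at simple zeros of $d$, which are countably many. We can thus choose $i\theta\ne0$ in the image and off the curve. By the argument principle, the curve has positive winding number about $i\theta$. On the other hand, where it meets the ray $\{i\theta\theta':\theta'>1\}$ we have $d=0$, and $(\re P)'$ has the sign of $d'$, which is that of $\theta$. All these crossings are transversal and clockwise, so the winding number is at most $0$. This contradiction shows that $P$ is an imaginary constant, and so $d=0$.
\end{proof}

We now choose the curvatures. The two cases of Theorem \ref{main} are treated together, with the notation
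$$p:=\frac{m+2}4,\qquad\kappa:=p-\frac12=\frac m4,\qquad
(\beta,c(x)):=\begin{cases}\big(\frac98,\frac98\cos x\big)&\hbox{if }m=2,\\[1mm]\big(\frac34,0\big)&\hbox{if }m=4.\end{cases}$$
Since $\int_\T c=0$, there is a harmonic function $U$ on $\Sigma$ with $U_y=c$ on $\Gamma$ and $\partial_\nu U=0$ on $\partial\Sigma\setminus\Gamma$. It is analytic up to the boundary, and we take $U=0$ if $m=4$. Given $\e>0$ and an analytic function $f$ on $\T$, set
\begin{equation}\label{Kh}
K=-e^{4\e U},\qquad h=e^{2\e U}(1+2\e^2f)\ \hbox{ on }\Gamma,\qquad h=0\ \hbox{ on }\partial\Sigma\setminus\Gamma.
\end{equation}
The metric $e^{-4\e U}g_\lambda$ has Gaussian curvature $K$. Its geodesic curvature is $e^{2\e U}(k_\lambda+2\e c\lambda)$ on $\Gamma$ and $0$ elsewhere. With $\lambda=\e\sigma^2$, it therefore solves \eqref{p} exactly when
$$k_\lambda=1+2\e^2E,\qquad E:=f-c\sigma^2 .$$
For this choice of $k$, equation \eqref{bdy} is the system
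\begin{align}
\sigma''+V\sigma&=(E+\e^2E^2)\sigma^{-3},\label{ode}\\
V&=\tfrac12S[\e\sigma^2]+\e\HH\mu,\qquad\mu:=E'\sigma^{-2}.\label{V}
\end{align}

Let $s:=2\sin(x/2)$, and let $\eta$ be an even trigonometric polynomial with $\eta(0)=0$. Our singular profile, and the function $f_0$ for which it solves the system with $\e=0$, are
$$\boxed{\sigma_0:=|s|^pe^\eta,\qquad f_0:=\sigma_0^3(\sigma_0''+V_0\sigma_0)+c\sigma_0^2.}$$
We have
$$\frac{\sigma_0''}{\sigma_0}=\frac{p(p-1)}{s^2}-\frac{p^2}4+p\,\eta'\cot\frac x2+\eta''+\eta'^2.$$
Thus $f_0$ is even, analytic on $\T$, and equal to $\beta x^m(1+O(x^2))$. We take
$$f=f_0+t_1e_1+t_2e_2,\qquad t=(t_1,t_2)\in\R^2,$$
where $e_1$ and $e_2$ are $s^6$ times an even and an odd trigonometric polynomial, respectively. For $\eta=0$,
\begin{equation}\label{f0}
f_0=\tfrac98s^2-\big(\tfrac{13}{16}-V_0\big)s^4\quad(m=2),\qquad f_0=\tfrac34s^4-\big(\tfrac9{16}-V_0\big)s^6\quad(m=4).
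\end{equation}
As $V_0\le\frac14$, the function $f_0/s^m$ has exactly two zeros, both simple. The same holds for $f/s^m$ when $\|\eta\|_{C^3}$, and then $|t|$, are small. In that case $\DD-1$ has the zeros described in Theorem \ref{main}.

\section{The linear theory}\label{s3}

For $x>0$ we write $\sigma=x^pa(r)$ with $r=\log x$, and denote $d/dr$ by a dot. Equation \eqref{ode} becomes
\begin{equation}\label{ef}
\ddot a+2\kappa\dot a+G(a)=x^2\big(R(x,a,t,\e)-Va\big),\qquad
G(a):=\begin{cases}\frac98(a^{-1}-a^{-3})&\hbox{if }m=2,\\[1mm]\frac34(a-a^{-3})&\hbox{if }m=4,\end{cases}
\end{equation}
where $R$ is smooth for $0\le x\le\pi$ and $a>0$. In both cases $G(1)=0$ and $G'(1)=\kappa^2+2$. The characteristic exponents at $a=1$ are thus $\gamma:=-\kappa+i\sqrt2$ and $\bar\gamma$.

For a real function $v(r)$ put $|v|_1:=|v|+|\dot v|$, and define its \emph{amplitude} $\zeta=\zeta[v](r)\in\C$ by
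$$v=\re(\zeta e^{\gamma r}),\qquad\dot v=\re(\gamma\zeta e^{\gamma r}).$$
Then $|\zeta|\asymp x^\kappa|v|_1$. If
\begin{equation}\label{lin}
\ddot v+2\kappa\dot v+(\kappa^2+2+\omega)v=N,
\end{equation}
then $\sqrt2\,\dot\zeta e^{\gamma r}=i(\omega v-N)$. Hence
\begin{equation}\label{amp}
|\dot\zeta|\le|\omega||\zeta|+x^\kappa|N|,\qquad|\zeta(r)|\le e^{\int_{r_0}^r|\omega|}\Big(|\zeta(r_0)|+\int_{r_0}^re^{\kappa r'}|N|\,dr'\Big)\quad(r\ge r_0).
\end{equation}
In particular, if $N=0$ and $\omega$ is integrable on a half-line, then $\zeta$ has a limit at the infinite end, and this limit vanishes only if $v\equiv0$.

\begin{lemma}\label{inner}
For $|b|\le1$, the solution of
\begin{equation}\label{Om}
\Omega''=\beta x^m\Omega^{-3}-c(0)\Omega^{-1},\qquad\Omega(0)=1,\quad\Omega'(0)=b
\end{equation}
exists and is positive on $\R$. Call it $\Omega_b$, and write $\Omega_b=x^pA_b(r)$ for $x>0$. There is a $C^1$ function $Z:[-1,1]\to\C$, with $Z(0)\ne0$ and $Z'(0)\ne0$, such that $\zeta[A_b-1]=Z(b)+O(x^{-\kappa})$ for $x\ge1$, uniformly in $b$.
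\end{lemma}

\begin{proof}
Since $\Omega_b(-x)=\Omega_{-b}(x)$, it suffices to consider $x>0$. There $A_b$ solves \eqref{ef} with zero right-hand side. The energy $\frac12\dot A^2+\int_1^AG$ is proper on $(0,\infty)\times\R$ and has derivative $-2\kappa\dot A^2$. So $A_b$ is global and converges to the only equilibrium, $A=1$. This equilibrium is a hyperbolic sink, so the convergence is exponential, uniformly in $b$.

Both $A_b-1$ and $\partial_bA_b$ solve \eqref{lin} with $N=0$ and $\omega=O(|A_b-1|)$. By \eqref{amp} their amplitudes are bounded for $x\ge1$. Hence $\omega=O(x^{-\kappa})$, and the amplitudes converge uniformly at the rate $x^{-\kappa}$. The limits are $Z(b)$ and $Z'(b)$. They are nonzero because neither function vanishes identically.
\end{proof}

The linearization of \eqref{ode} at $\sigma_0$, for $(V,t,\e)=(V_0,0,0)$, is
$$\mathcal L\phi:=\phi''+W\phi,\qquad W:=4V_0+\frac{3\sigma_0''}{\sigma_0}+\frac{2c}{\sigma_0^2}=\frac9{4x^2}+O(1).$$
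If $\mathcal L\phi=0$ on $(0,\pi]$, then $x^{-p}\phi$ solves \eqref{lin} with $N=0$ and $\omega=x^2W-\frac94=O(x^2)$. The solutions are therefore parametrized, $\R$-linearly, by the limit $\zeta\in\C$ of the amplitude at $x=0$. We denote them by $\phi_\zeta$, so that
$$\phi_\zeta=x^{1/2}\big(\re(\zeta x^{i\sqrt2})+O(x^2)\big).$$
Let $\phi_N$ and $\phi_D$ be solutions with $\phi_N'(\pi)=0$ and $\phi_D(\pi)=0$, corresponding to $\zeta=e^{i\alpha_N}$ and $\zeta=e^{i\alpha_D}$. The reduced problem will involve the matrix and the map
\begin{gather*}
B:=\mathrm{diag}\Big(\frac2{\phi_N(\pi)}\int_0^\pi\frac{\phi_Ne_1}{\sigma_0^3},\ -\frac2{\phi_D'(\pi)}\int_0^\pi\frac{\phi_De_2}{\sigma_0^3}\Big),\\
M(\vartheta,b):=\Big(\phi'_{e^{i\vartheta}(Z(b)+Z(-b))}(\pi),\ \phi_{e^{i\vartheta}(Z(b)-Z(-b))}(\pi)\Big).
\end{gather*}

\begin{proposition}\label{nondeg}
Let $\vartheta_0:=\alpha_N-\arg Z(0)$. For every $\eta$ we have $M(\vartheta_0,0)=0$ and $\partial_\vartheta M_1(\vartheta_0,0)\ne0$, and $e_1,e_2$ can be chosen so that $B$ is invertible. Moreover there are $\eta$, arbitrarily small in $C^3$, for which $DM(\vartheta_0,0)$ is invertible.
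\end{proposition}

\begin{proof}
The first two claims hold because the kernel of $\zeta\mapsto\phi'_\zeta(\pi)$ is $\R e^{i\alpha_N}$. The third follows from the completeness of the cosines, and of the sines, on $(0,\pi)$.

Since $M_1$ is even and $M_2$ is odd in $b$, the matrix $DM(\vartheta_0,0)$ is diagonal. Its second entry is $2\phi_{e^{i\vartheta_0}Z'(0)}(\pi)$, which vanishes only if
\begin{equation}\label{res}
\alpha_D-\alpha_N=\arg\big(Z'(0)/Z(0)\big)\pmod\pi.
\end{equation}
The right-hand side does not depend on $\eta$. Suppose that \eqref{res} holds for all small $\eta$. The angles depend continuously on $W-9/(4x^2)\in L^\infty$, hence on $\eta\in C^2$. By density, \eqref{res} then holds for all small $\eta\in C_c^\infty(0,\pi)$, extended evenly.

We differentiate at $\eta=0$ in such a direction, and denote variations by a hat. Then
$$\widehat W=3\sigma_0^{-2}(\sigma_0^2\eta')'-4c\sigma_0^{-2}\eta .$$
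For $\phi=\phi_N$ or $\phi_D$, the Wronskian $\phi\hat\phi'-\phi'\hat\phi$ has derivative $-\widehat W\phi^2$, vanishes at $\pi$ and tends to $-\sqrt2\,\hat\alpha$ at $0$. So $\sqrt2\,\hat\alpha=-\int_0^\pi\widehat W\phi^2$, and \eqref{res} gives $\int_0^\pi\widehat W(\phi_N^2-\phi_D^2)=0$ for all $\eta$. This means that $Y:=(\phi_N^2-\phi_D^2)/\sigma_0^2$ solves
$$3(\sigma_0^2Y')'=4cY.$$
The zeros of $\phi_N-\phi_D$ accumulate at $0$, and $c\ge0$ near $0$. By the maximum principle $Y$ vanishes between two such zeros, hence everywhere. This contradicts $Y(\pi)>0$.
\end{proof}

From now on $\eta,e_1,e_2$ are fixed, with $B$ invertible.

\section{The nonlinear projected problem}\label{s4}

We first regard $V$ in \eqref{ode} as given. For $\delta\ge0$ we use the norm
$$\|V\|_\delta:=\|(\delta+|x|)^{5/4}V\|_{L^2(-\pi,\pi)}.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\int_{|x|\le X}(\delta+|x|)|V|\,dx\le C(\delta+X)^{1/4}\|V\|_\delta .
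\end{equation}
Given $(V,t,\e,\delta,b)$ with $|b|\le1$, let $\sigma$ be the solution of \eqref{ode} on $[-\pi,\pi]$ determined by
$$\sigma(0)=\delta^p,\quad\sigma'(0)=b\,\delta^{p-1}\quad\hbox{if }\delta>0,\qquad\qquad\lim_{x\to0}|x|^{-p}\sigma=1\quad\hbox{if }\delta=0.$$
In the second case $b$ plays no role, and the equation is required only for $x\ne0$. The failure of periodicity is measured by
$$\M:=\big(\sigma'(\pi)-\sigma'(-\pi),\ \sigma(\pi)-\sigma(-\pi)\big).$$
We consider parameters with $\max\{\|V-V_0\|_\delta,|t|,\e,\delta\}\le\tau$. In the next lemma $o(1)$ refers to $\tau\to0$, and all estimates are uniform in these parameters.

\begin{lemma}\label{shoot}
For small $\tau$, the function $\sigma$ is well defined and has the following properties.
\begin{enumerate}
\item $\sigma\asymp(\delta+|x|)^p$, $|\sigma'|\le C(\delta+|x|)^{p-1}$ and $\M=o(1)$. For $x\ge\delta$,
\begin{equation}\label{a1}
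|a-1|_1\le C\big((\delta/x)^\kappa+x^{1/4}\big),
\end{equation}
and the same holds for $\sigma(-x)$.
\item Let $\delta>0$, and let $\sigma^0,\M^0$ correspond to $\delta=0$ and the same $(V,t,\e)$. Then
$$|\sigma-\sigma^0|+|x||(\sigma-\sigma^0)'|\le C(\delta/|x|)^\kappa|x|^p\qquad\hbox{for }|x|\ge\delta,$$
and $\M-\M^0=\delta^\kappa(M(\vartheta,b)+o(1))$, where $\vartheta:=\sqrt2\log(1/\delta)$.
\item Let $\tilde\sigma$ correspond to $(\tilde V,\tilde t,\e,\delta,b)$, and let $D:=\|V-\tilde V\|_\delta+|t-\tilde t|$. Then
$$|\sigma-\tilde\sigma|+(\delta+|x|)|(\sigma-\tilde\sigma)'|\le CD(\delta+|x|)^p.$$
Moreover $\M$ is $C^1$ in $t$, and $\partial_t\M=B+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ changes $(V(x),t_2,b)$ into $(V(-x),-t_2,-b)$, so we work on $x>0$.

\emph{Step 1: the case $\delta=0$.} The function $v=a-1$ must solve \eqref{lin} with $\omega=0$ and
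$$N=x^2(R-Va)-\big(G(1+v)-G'(1)v\big).$$
A solution tending to $0$ at $-\infty$ satisfies
$$v(r)=\frac1{\sqrt2}\int_{-\infty}^re^{-\kappa(r-r')}\sin\big(\sqrt2(r-r')\big)N(r')\,dr'.$$
By \eqref{cs}, the integral of $x^2(1+|V|)$ over $(-\infty,r]$ is at most $Cx^{1/4}$. So for a small fixed $x_1$, the right-hand side is a contraction on a small ball of the bounded continuous functions on $(-\infty,\log x_1]$. Since $\kappa>\frac14$, it preserves the bound $|v|\le Cx^{1/4}$ for a suitable $C$. We obtain a unique solution. It satisfies \eqref{a1} and is $C^1$ in $(V,t,\e)$. At $(V_0,0,0)$ it corresponds to $\sigma_0$, which is positive on $(0,\pi]$ and has $\M=0$. Continuous dependence on $[x_1,\pi]$ now gives (1) for $\delta=0$.

\emph{Step 2: the inner region.} Let $\delta>0$ and fix $L\ge1$. On $|X|\le L$, the function $\delta^{-p}\sigma(\delta X)$ solves \eqref{Om} up to a smooth term of size $O(\delta^2)$ and the potential $\delta^2V(\delta X)$. By \eqref{cs}, this potential has $L^1$ norm at most $C_L\delta^{1/4}\|V\|_\delta$. Hence the function is $\Omega_b+o(1)$ in $C^1[-L,L]$. In the same norm it is uniformly Lipschitz in $(V,t)$, and its $t$-derivative is $O(\delta^2)$. Put $v=a-a^0$, where $\sigma^0=x^pa^0$. Since $\delta^{-\gamma}=\delta^\kappa e^{i\vartheta}$, Lemma \ref{inner} and Step 1 give
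\begin{equation}\label{start}
\zeta[v](\log L\delta)=\delta^\kappa\big(e^{i\vartheta}Z(b)+O(L^{-\kappa})+o(1)\big),
\end{equation}
where only the $o(1)$ depends on $L$ in an unspecified way.

\emph{Step 3: the outer region.} Consider two solutions $a,\tilde a$ of \eqref{ef}, with parameters $(V,t,\e)$ and $(\tilde V,\tilde t,\e)$. While they stay in a fixed compact subset of $(0,\infty)$, their difference solves \eqref{lin} with
\begin{equation}\label{coef}
|\omega|\le C\big(|a-1|+|\tilde a-1|+x^2(1+|V|)\big),\qquad|N|\le Cx^2\big(|V-\tilde V|+|t-\tilde t|\big).
\end{equation}
Apply this to $v=a-a^0$, for which $N=0$, starting from $x=L\delta$. As long as $|v|\le\frac12\inf a^0$ and $\int|v|\,dr\le1$, we have $\int|\omega|\,dr\le C$. Then \eqref{amp} and \eqref{start} give $|v|_1\le C_1(\delta/x)^\kappa$, with $C_1$ independent of $L$ provided $\tau$ is small in terms of $L$. For a large fixed $L$ this strictly improves both assumptions, so it holds up to $x=\pi$. Together with Step 2, this proves (1) and the first estimate in (2).

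For any $L\ge1$, the integral of $|\omega|$ from $\log L\delta$ to $\log x$ is now $O(L^{-\kappa}+x^{1/4})$. Hence
$$\delta^{-\kappa}\zeta[v]=e^{i\vartheta}Z(b)+O(L^{-\kappa}+x^{1/4})+o(1)\qquad\hbox{for }L\delta\le x\le\pi.$$
Take any sequence of parameters with $\tau\to0$ along which $b$ and $e^{i\vartheta}$ converge. A subsequence of $\delta^{-\kappa}(\sigma-\sigma^0)$ converges in $C^1_{\rm loc}(0,\pi]$ to a solution of $\mathcal L\phi=0$. Letting $L\to\infty$ and then $x\to0$ identifies this solution as $\phi_{e^{i\vartheta}Z(b)}$. On $x<0$ the limit is $\phi_{e^{i\vartheta}Z(-b)}(-x)$. This proves (2).

\emph{Step 4: dependence on $(V,t)$.} Apply \eqref{amp} and \eqref{coef} to $a-\tilde a$, with $r_0=\log\delta$ (and $r_0=-\infty$ if $\delta=0$). By \eqref{a1} and \eqref{cs}, we have $\int|\omega|\,dr\le C$ and $\int|N|\,dr\le CD$. With Step 2 this gives the Lipschitz bound in (3).

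In the same way, $|\partial_{t_j}a|_1\le Cx^2$ for $x\ge\delta$. So, as $\tau\to0$, $\partial_{t_j}\sigma$ converges in $C^1_{\rm loc}(0,\pi]$ to the unique solution of $\mathcal L\phi=e_j\sigma_0^{-3}$ with $|\phi|+x|\phi'|=O(x^{p+2})$. Green's formula gives
$$\phi_N(\pi)\phi'(\pi)=\int_0^\pi\frac{\phi_Ne_j}{\sigma_0^3},\qquad-\phi_D'(\pi)\phi(\pi)=\int_0^\pi\frac{\phi_De_j}{\sigma_0^3}.$$
On $[-\pi,\pi]$ the limit is even for $j=1$ and odd for $j=2$. Thus $\partial_t\M\to B$.
\end{proof}

The operator $\HH$ is not uniformly bounded in the norms $\|\cdot\|_\delta$. By Proposition \ref{hilb}, the only obstruction is the mean of $\mu$. We control it through the quantity
$$J:=\int_{-\pi}^\pi\big(V(\sigma^2)'-2\e^2E\mu\big)dx .$$

\begin{lemma}\label{mu}
We have $|\mu|\le C(\delta+|x|)^{2p-3}$, $\mu\in L^{5/4}$ and $|J|\le C$. In the setting of Lemma \ref{shoot}(3),
\begin{equation}\label{lip}
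\|\sigma^2-\tilde\sigma^2\|_\infty+\|\mu-\tilde\mu\|_\delta+|J-\tilde J|\le CD.
\end{equation}
If $\M=0$, then $\|\sigma^2\|_{H^2(\T)}\le C$ and $\int_\T\mu=J$.
\end{lemma}

\begin{proof}
We have $\mu=f'\sigma^{-2}-c'-2c\sigma'/\sigma$, $|E|\le C(\delta+|x|)^m$ and $|(\sigma^2)'|\le C(\delta+|x|)$. The bounds on $\mu$ and $J$, and \eqref{lip}, thus follow from Lemma \ref{shoot} and \eqref{cs}. The function $\mu$ is bounded unless $m=2$ and $\delta=0$. In that case \eqref{a1} gives $\mu=O(|x|^{-3/4})$, because $c(0)=\beta$.

Let $\Theta:=\sigma'^2+(E+\e^2E^2)\sigma^{-2}$, which is uniformly bounded. By \eqref{ode},
\begin{equation}\label{Th}
(\sigma^2)''=2\Theta-2V\sigma^2,\qquad\Theta'=(1+2\e^2E)\mu-V(\sigma^2)'.
\end{equation}
If $\M=0$, then $\sigma^2\in C^1(\T)$ and $\Theta\in C(\T)$. This is true also for $\delta=0$: by \eqref{a1}, both one-sided limits of $\Theta$ at $0$ equal $1$ if $m=2$, and $0$ if $m=4$. The first identity gives the $H^2$ bound, and integrating the second gives $\int_\T\mu=J$.
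\end{proof}

\begin{proposition}\label{fix}
For all small $\e>0$ and $\delta\ge0$, and all $|b|\le1$, there is a pair $(V,t)$ such that $\M=0$ and \eqref{V} holds. It is unique in a ball of fixed radius about $(V_0,0)$, and
\begin{equation}\label{Vb}
\|(\delta+|x|)^{3/4}(V-V_0)\|_{L^2}\le C\e,\qquad t\to0\ \hbox{ as }\e+\delta\to0.
\end{equation}
For $\delta>0$, the value $t=t(\delta,b)$ is continuous in $(\delta,b)$, and $e^{-4\e U}g_{\e\sigma^2}$ is a smooth metric with the curvatures \eqref{Kh}.
\end{proposition}

\begin{proof}
By Lemma \ref{shoot}, there are $0<\tau_2\ll\tau_1$ such that $t\mapsto t-B^{-1}\M$ is a $\frac12$-contraction of $\{|t|\le\tau_1\}$ whenever $\|V-V_0\|_\delta,\e,\delta\le\tau_2$. Its fixed point is uniformly Lipschitz in $V$, and tends to $0$ with $\|V-V_0\|_\delta+\e+\delta$.

With this value of $t$, Lemma \ref{mu} shows that $\e\sigma^2\in\mathcal A$ for small $\e$. So the right-hand side $\mathcal N(V)$ of \eqref{V} is defined. Lemmas \ref{S} and \ref{mu}, and Proposition \ref{hilb} with $\alpha=\frac34$ and $\alpha=\frac54$, give
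$$\|(\delta+|x|)^{3/4}(\mathcal N(V)-V_0)\|_{L^2}\le C\e,\qquad\|\mathcal N(V)-\mathcal N(\tilde V)\|_\delta\le C\e\|V-\tilde V\|_\delta .$$
Hence $\mathcal N$ is a contraction of $\{\|V-V_0\|_\delta\le\tau_2\}$ for small $\e$, uniformly in $(\delta,b)$, and its fixed point satisfies \eqref{Vb}.

For $\delta>0$ the norms $\|\cdot\|_\delta$ are locally uniformly equivalent to that of $L^2$, and $\mathcal N(V)$ is continuous in $(\delta,b)$. The fixed point lies in the interior of the ball, so it is continuous too, and so is $t$. Finally $\sigma\in H^2(\T)$ is positive, and \eqref{ode}--\eqref{V} bootstrap it to $C^\infty$. Proposition \ref{red} applies with $\rho=\sqrt\e\,\sigma$ and $k=1+2\e^2E>0$.
\end{proof}

\section{Estimates on the parameters}\label{s5}

Let $(V^*,t^*)$ be the pair given by Proposition \ref{fix} for $\delta=0$. It depends only on $\e$.

\begin{proposition}\label{exp}
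With $\vartheta=\sqrt2\log(1/\delta)$, we have
$$t(\delta,b)-t^*=-\delta^\kappa\big(B^{-1}M(\vartheta,b)+o(1)\big)\qquad\hbox{as }\e+\delta\to0,$$
uniformly for $|b|\le1$.
\end{proposition}

\begin{proof}
Let $(V,t)$ be the pair belonging to $(\delta,b)$. We compare three solutions of \eqref{ode}: the periodic solution $\sigma$, the singular solution $\sigma^0$ with the same $(V,t)$, and the singular periodic solution $\sigma^*$. Since $\M=\M^*=0$, parts (2) and (3) of Lemma \ref{shoot} give
\begin{equation}\label{bal}
-\delta^\kappa(M(\vartheta,b)+o(1))=\M^0=(B+o(1))(t-t^*)+O(\|V-V^*\|_0).
\end{equation}
It thus suffices to prove that $\|V-V^*\|_0\le C\e\delta^\kappa$.

Use Lemma \ref{shoot}(2) for $|x|\ge\delta$, and the separate bounds on $\sigma$ and $\sigma^0$ for $|x|\le\delta$. On the whole interval this gives
\begin{gather*}
|\sigma^2-(\sigma^0)^2|+|E\mu-E^0\mu^0|\le C\delta^\kappa,\qquad|\mu-\mu^0|\le C\delta^\kappa|x|^{p-5/2},\\
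|(\sigma^2-(\sigma^0)^2)'|\le C\delta^\kappa(\delta+|x|)^\kappa.
\end{gather*}
The function $|x|^{p-5/4}$ is in $L^2$. Moreover $\int(\delta+|x|)^\kappa|V|\le C$, by \eqref{Vb} and $\kappa\ge\frac12$. Therefore
$$\|\sigma^2-(\sigma^0)^2\|_\infty+\|\mu-\mu^0\|_0+|J-J^0|\le C\delta^\kappa .$$
We add to this the estimate \eqref{lip} for the pair $\sigma^0,\sigma^*$. Both $\sigma$ and $\sigma^*$ are periodic, so $\int_\T(\mu-\mu^*)=J-J^*$. Subtracting the two equations \eqref{V} and using Lemma \ref{S} and Proposition \ref{hilb}, we get
$$\|V-V^*\|_0\le C\e\big(\delta^\kappa+\|V-V^*\|_0+|t-t^*|\big).$$
By \eqref{bal}, $|t-t^*|\le C(\delta^\kappa+\|V-V^*\|_0)$. The claim follows for small $\e$.
\end{proof}

\section{The finite dimensional reduction: proof of Theorems \ref{main} and \ref{cubic}}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a small $\eta$, and then $e_1,e_2$, as in Proposition \ref{nondeg}. Let $\mathcal U$ be a small closed disk about $(\vartheta_0,0)$ containing no other zero of $M$. Since $M(\vartheta+\pi,b)=-M(\vartheta,b)$, the map $B^{-1}M$ has Brouwer degree $\pm1$ on each $\mathcal U_n:=\mathcal U+(n\pi,0)$. On $\partial\mathcal U_n$ it is bounded away from zero, uniformly in $n$.

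Fix a small $\e>0$. By Proposition \ref{exp}, for every large $n$ there is $(\vartheta_n,b_n)\in\mathcal U_n$ such that
$$t(\delta_n,b_n)=t^*,\qquad\delta_n:=e^{-\vartheta_n/\sqrt2}\asymp e^{-\pi n/\sqrt2}.$$
The corresponding metrics $e^{u_n}g=e^{-4\e U}g_{\lambda_n}$ all have the same curvatures, namely \eqref{Kh} with $f=f_0+t_1^*e_1+t_2^*e_2$. The zeros of $\DD-1$ were described after \eqref{f0}.

We have $\lambda_n\asymp(\delta_n+|x|)^{2p}$, with $2p=1+m/2$. Together with $g_1\le g_{\lambda_n}\le g_\infty$ and \eqref{low}, this gives (1). The length of $\Gamma$ is comparable to $\int_\T dx/\lambda_n\asymp\delta_n^{-m/2}$, and the Gauss--Bonnet formula gives the same order for the area. This is (2).

It remains to prove (3). We drop the index $n$. For $\psi$ supported in the collar, \eqref{form} reads
$$\mathcal Q(\psi)=\iint\big(|\nabla\psi|^2+2w^{-2}\psi^2\big)dx\,dy-\int_\T\frac{k+2\e c\lambda}\lambda\,\psi^2dx .$$
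The function $\psi_0=w_y/w$ solves $\Delta\psi_0=2w^{-2}\psi_0$. Take $\psi=\chi(x)\chi_1(y)\psi_0$, with $\chi_1$ as in Lemma \ref{S}. Integration by parts gives
\begin{equation}\label{gs}
\mathcal Q(\psi)=\iint\psi_0^2\,|\nabla(\chi\chi_1)|^2dx\,dy-\int_\T\frac{k(w_{yy}+2\e ck)}{\lambda^2}\,\chi^2dx .
\end{equation}
On $\Gamma$ we have $\re Q=2V$, so \eqref{Q} and \eqref{Th} yield
$$w_{yy}=2\e\Theta+2V\lambda,\qquad\Delta w=4\e\Theta\qquad\hbox{on }\Gamma.$$
The function $\Delta w$ (compare the $P$-function of \cite{cfp}) is subharmonic, because $\Delta^2w=-8Qw_{\bar z\bar z}=4|Q|^2w$. It is bounded on $y=0$ and on $y=y_1$. So \eqref{w} gives $|\nabla w|^2\le1+Cw$ in between, and by \eqref{low},
$$\int_0^{y_1}\psi_0^2\,dy\le\frac{10}{9\lambda}+C\log\frac2\lambda .$$

In the range $L\delta\le x\le1/L$, estimate \eqref{a1} gives
$$\lambda=\e x^{2p}(1+o(1)),\qquad k=1+o(1),\qquad2\Theta+2ck=x^{2p-2}\big((p+\tfrac12)^2+2+o(1)\big).$$
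Here $o(1)\to0$ as $L\to\infty$, uniformly in $n$. The last constant is $\frac{17}4$ for $m=2$ and $6$ for $m=4$.

The best constant in Hardy's inequality between $\int_0^\infty\chi'^2x^{-2p}$ and $\int_0^\infty\chi^2x^{-2p-2}$ is $(p+\frac12)^2\le4$. Hence there are $L_0>1$ and $\chi_0\in C_c^\infty(1,L_0)$ such that
$$I:=\frac{10}9\int\chi_0'^2x^{-2p}dx-\Big(\big(p+\tfrac12\big)^2+2\Big)\int\chi_0^2x^{-2p-2}dx<0 .$$
Take $\chi(x)=\chi_0(x/X)$, with $L\delta\le X\le1/(LL_0)$. In \eqref{gs}, the term containing $\chi_1'$ is $O(X)$. By \eqref{cs}, the term containing $V$ is $O(\e^{-1}X^{-2p-1+1/4})$. Thus
$$\e X^{2p+1}\mathcal Q(\psi)\le I+o(1)<0$$
for a large fixed $L$. The choices $X=L_0^jL\delta_n$ give test functions with disjoint supports. There are at least $\log(1/\delta_n)/\log L_0-C$ of them, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Take $m=4$, $\eta=0$ and $e_1=s^6$. By Proposition \ref{mom}, $B$ is invertible for a suitable $e_2$. Since $S\equiv\frac12$, the problem of Proposition \ref{fix} with $b=0$ is invariant under $(x,t_2)\mapsto(-x,-t_2)$. By uniqueness, $t_2(\delta,0)=t_2^*=0$.

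The function $M_1(\cdot,0)$ changes sign at each point $\vartheta_0+n\pi$. For small $\e$, Proposition \ref{exp} and the intermediate value theorem give $\delta_n\asymp e^{-\pi n/\sqrt2}$ with $t(\delta_n,0)=t^*$. Properties (1)--(3) follow as above. By \eqref{f0} with $V_0=\frac14$, we have $2f_0=(1-\cos x)^2(1+5\cos x)$. So $h$ has the stated form, with $t_\e=16t_1^*$.

Finally, the harmonic extension of $2f_0$ is $\re\big(-\frac72+\frac{27}4\xi-\frac92\xi^2+\frac54\xi^3\big)$, $\xi\in\D^2$. The derivative of this polynomial is $\frac34(9-12\xi+5\xi^2)$, whose zeros satisfy $|\xi|^2=\frac95$. As $t_\e\to0$, the last claim follows.
\end{proof}

\section{A priori estimates: proof of Theorem \ref{comp}}\label{s7}

If $\chi(\Sigma)<0$, solving a linear Neumann problem gives a conformal background metric with $K_g<0$ and $h_g<0$. Evaluating \eqref{p} at a minimum point of $u$ then gives a uniform lower bound. So it suffices to prove the first assertion. By elliptic regularity, we only have to exclude a sequence of solutions with $u_n\ge-C$ and $\sup u_n\to\infty$.

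We use two facts about such a sequence, from \cite[Theorem 1.4(1),(2)]{lmr}. First, it is locally bounded from above outside $\{h\ge1\}\subset\partial\Sigma$. Second, if the areas are bounded, then along a subsequence $e^{u_n}$ converges weakly to a finite sum of Dirac masses. The latter is incompatible with $u_n\ge-C$. By the Gauss--Bonnet formula, it is thus enough to bound the length of each boundary component $\Gamma$ along a subsequence.

We write the metric as $w^{-2}|dz|^2$ in a collar of $\Gamma$, with $ds=dx/\lambda$, and drop the index $n$. The Ahlfors--Schwarz lemma gives $w\ge y/C$ for $y\le y_1$. Away from the boundary, $\log w$ is locally bounded in every $C^j$.

\emph{Away from the critical points.} Let $\mathcal C$ be the finite set of critical points of $h$ in $\Gamma\cap\{h\ge1\}$. Choose a real trigonometric polynomial $Y$ that vanishes on $\mathcal C$ and is $C^1$-close to $h'$. Then $Yh'\ge\frac12h'^2$ near $\{h\ge1\}$. By \eqref{Q} and Cauchy's theorem,
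$$\int_\Gamma Yh'\,ds=\im\int_{\{y=y_1\}}YQ\,dz=O(1).$$
This is a form of the holomorphic domain variations of \cite{lmr}. It follows that the length is bounded on compact subsets of $\Gamma\setminus\mathcal C$, and we may assume that $ds$ converges weakly there. Apply Proposition \ref{bm} to $-\log w$. Near each point of $\Gamma\setminus\mathcal C$ that is not an atom of the limit, $\log w$ is bounded, and hence bounded in every $C^j$.

Now let $x=0$ be a point of $\mathcal C$, and choose two such non-atomic points $x_-<0<x_+$ close to it. Let $I=[x_-,x_+]$ and $\mathcal R=I\times[0,y_1]$, and let $\partial^+\mathcal R$ be the union of the three sides other than $I$. Near $\partial^+\mathcal R$, the function $\log w$ is bounded in every $C^j$. We bound the length of $I$ in each of three cases.

\emph{Case 1: $h(0)>1$.} The Gauss--Bonnet formula on $\mathcal R$ gives $\int_Ih\,ds=\mathrm{Area}(\mathcal R)+O(1)$. A Busemann function, pulled back by the developing map, has unit gradient and unit Laplacian. The divergence theorem then gives $\mathrm{Area}(\mathcal R)\le\int_Ids+O(1)$. So $\int_I(h-1)\,ds\le C$.

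\emph{Case 2: $h(0)=1$ is a local maximum.} Use the coordinate $\tilde z=e^{\pi z/(2y_1)}$, which maps the strip $0<y<2y_1$ onto the upper half-plane. Write the metric as $\tilde w^{-2}|d\tilde z|^2$. By the Ahlfors--Schwarz lemma, $v:=\tilde w-\tilde y\ge0$, and \eqref{w} becomes
$$\tilde w\Delta v=|\nabla v|^2+2v_{\tilde y}.$$
Any subsequential limit of $v$ is positive at the endpoints of $I$. By the strong maximum principle it is positive on all of $\partial^+\mathcal R$. On $I$ we have $v_{\tilde y}=h-1\le0$, so by Hopf's lemma the minimum of $v$ over $\mathcal R$ is attained on $\partial^+\mathcal R$. Hence $\lambda\ge1/C$ on $I$.

\emph{Case 3: $h(0)=1$ is a local minimum.} Let $F:\mathcal R\to\D^2$ be a developing map with $F(iy_1)=0$. Put $d=\frac12(1-|F|^2)$ and $v=\log|F'|$, so that $w=d\,e^{-v}$. Near $\partial^+\mathcal R$ we have $d\ge1/C$, and the harmonic function $v$ is bounded in every $C^j$. Let $k_e=-v_ye^{-v}$ be the Euclidean curvature of the curve $F|_I$, and $\mathbf n$ its outer unit normal. Then
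$$h=d\,k_e+\langle F,\mathbf n\rangle,\qquad h'=d\,k_e' .$$
The second identity follows from $\mathbf n'=k_eF'$ and $d'=-\langle F,F'\rangle$; it expresses the classical fact that Euclidean and hyperbolic vertices coincide. Since $h\ge1$, the first identity gives $k_e\ge(1-|F|)/d\ge1$. By the second, $k_e$ decreases on $[x_-,0]$ and increases on $[0,x_+]$. It is bounded at $x_\pm$, and therefore
\begin{equation}\label{ke}
1\le k_e\le C,\qquad\int_I\frac{|h'|}d\,dx=\int_I|k_e'|\,dx\le C .
\end{equation}

The total flux of $v$ vanishes, so the measures $k_ee^vdx$ have bounded mass on $I$. We may assume that they converge weakly. By reflection and the maximum principle,
$$v(z)=\frac1\pi\int_I\log\frac1{|z-\theta|}\,(k_ee^v)(\theta)\,d\theta+O(1)\qquad\hbox{in }\mathcal R.$$
In particular $v\ge-C$. An atom of mass at least $\pi$ at a point $x_0$ would give $\liminf e^v\ge1/(C|x-x_0|)$ on $I$. By Fatou's lemma, this contradicts $\int_Ie^v\le C$. Proposition \ref{bm} now shows that $v\le C$.

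So the Euclidean arclength of $F|_I$ is comparable to $x$, and $d$ has bounded second derivative with respect to it. Suppose that $d_n:=\min_Id=d(x_n)$ tends to $0$ along a subsequence. Then $x_n$ stays away from $x_\pm$, and $d\le d_n+C(x-x_n)^2$. On the side of $x_n$ away from $0$, nondegeneracy gives $|h'(x)|\ge|x-x_n|/C$. Hence
$$\int_I\frac{|h'|}d\,dx\ge\frac1C\log\frac1{d_n}-C,$$
which contradicts \eqref{ke}. Thus $d\ge1/C$, and the length of $I$ is bounded. This completes the proof of Theorem \ref{comp}. \qed

\section{Appendix: three auxiliary facts}

\begin{proposition}\label{hilb}
Let $\frac12<\alpha<\frac32$, $0\le\delta\le1$ and $\mu\in L^{5/4}(\T)$. Then
$$\|(\delta+|x|)^\alpha\HH\mu\|_{L^2}\le C_\alpha\Big(\|(\delta+|x|)^\alpha\mu\|_{L^2}+\Big|\int_\T\mu\Big|\Big).$$
\end{proposition}

\begin{proof}
Since $\HH$ is bounded on $L^2$, we may take $\delta=0$. Comparing Fourier coefficients gives
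$$(1-e^{ix})\HH\mu=\HH\big((1-e^{ix})\mu\big)+i\big(\hat\mu_0e^{ix}+\hat\mu_{-1}\big).$$
The weight $|x|^{2\alpha-2}$ is integrable and belongs to $A_2$, so $\HH$ is bounded on $L^2(|x|^{2\alpha-2}dx)$ by \cite{hmw}. Finally, $|\hat\mu_0-\hat\mu_{-1}|\le\int|x||\mu|\le C\||x|^\alpha\mu\|_{L^2}$.
\end{proof}

\begin{proposition}\label{mom}
If $m=4$, $V_0=\frac14$ and $\eta=0$, then $\int_0^\pi\phi_Ns^6\sigma_0^{-3}\ne0$.
\end{proposition}

\begin{proof}
Let $I_q=\int_0^\pi\phi_Ns^q$, so that the integral in question is $I_{3/2}$. Here $W=\frac9{4s^2}-\frac{11}{16}$, and
$$\mathcal Ls^q=\big(q^2-q+\tfrac94\big)s^{q-2}-\big(\tfrac{q^2}4+\tfrac{11}{16}\big)s^q.$$
For $q\ge\frac72$, Green's formula gives $\int_0^\pi\phi_N\mathcal Ls^q=0$, so $I_q$ is a multiple of $I_{q-2}$. If $I_{3/2}=0$, then $\phi_Ns^{3/2}$ is orthogonal to all polynomials in $s^2$. These are dense in $C[0,\pi]$, so $\phi_N=0$, which is false.
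\end{proof}

The last fact is a boundary version of the estimate of Brezis and Merle \cite{bm}.

\begin{proposition}\label{bm}
Let $v_n$ be smooth and subharmonic in a closed upper half-disk centered at $x_0\in\R$, with $v_n^+$ bounded in $L^1$. Suppose that $-\partial_yv_n\le\varphi_n$ on the diameter, where $0\le\varphi_n\le Ce^{v_n}$. If $\varphi_ndx$ converges weakly to a measure whose mass at $x_0$ is less than $\pi$, then $v_n$ is uniformly bounded from above near $x_0$.
\end{proposition}

\begin{proof}
Shrink the radius below $\frac12$, so that $\int\varphi_n\le\pi/q$ for some $q>1$ and all large $n$. Let
$$P_n(z)=\frac1\pi\int\log\frac1{|z-\theta|}\,\varphi_n(\theta)\,d\theta\ge0.$$
The even extension of $v_n-P_n$ is subharmonic, so $v_n\le P_n+C$ near $x_0$. By Jensen's inequality, $e^{P_n}$ is bounded in $L^{q'}$ of the diameter for $1<q'<q$. Then $\varphi_n$ is bounded in $L^{q'}$ near $x_0$, and so $P_n$ is bounded in a smaller neighborhood.
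\end{proof}

\end{document}
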